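\documentclass{amsproc}
\usepackage{mathrsfs,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
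\newcommand{\ext}{\mathsf{e}}
\newcommand{\res}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Spectral Invariance for Green Operators]{Spectral Invariance for Green Operators\\ of Finite Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that parameter-dependent Green operators of regularity $\nu\ge0$ on the half-space, described by operator-valued symbols, form an algebra that contains the inverse of each of its uniformly $L^2$-invertible elements. Neither positive regularity nor an expansion in the parameter is required, and no regularity is lost. For every $\nu<0$ the corresponding statement is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The resolvent of an elliptic boundary value problem can be studied on two levels. One may ask for norm estimates along a ray, or for a description as a parameter-dependent pseudodifferential operator. Following Seeley \cite{Seel69}, one usually establishes the description first and reads off the estimate. Here we ask when the estimate alone forces the description.

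The setting is Boutet de Monvel's algebra \cite{Bout}. On the half-space, its elements of order and type zero are the Green operators
\begin{equation}\label{eq:block}
 \begin{pmatrix}P_++G&K\\T&Q\end{pmatrix}:
 \begin{matrix}L^2(\rz^n_+,\cz^L)\\ \oplus\\ L^2(\rz^{n-1},\cz^M)\end{matrix}
 \lra
 \begin{matrix}L^2(\rz^n_+,\cz^{L'})\\ \oplus\\ L^2(\rz^{n-1},\cz^{M'})\end{matrix}.
\end{equation}
Those with $P=0$ are called singular Green operators. Grubb \cite{Grub} developed a version with a parameter $\mu\ge0$ in which every operator has a regularity number $\nu$; see \cite{GrKo}, \cite{Grub95} for the global theory on $\rz^n_+$. Infinite regularity means that $\mu$ behaves like one more covariable, while zero-order operators that do not depend on $\mu$ have regularity $0$. Her theory of parameter-ellipticity requires $\nu>0$.

Seiler \cite{Se18} described a class $\calB^{d,\nu;0}_G$ of singular Green operators of finite regularity by operator-valued symbols in the style of Schulze's edge calculus. He proved that $1+g$, with $g\in\calB^{0,\nu;0}_G$, has an inverse of the same form for large $\mu$, provided that $\nu>0$ and the principal symbol is uniformly invertible. He later reached regularity zero, in \cite{Se22} without boundary and in \cite{Se24} with boundary, by passing to symbols that have an asymptotic expansion as $\mu\to\infty$. In \cite{Se24} the interior operator $P$ moreover has infinite regularity. A related calculus, aimed at trace expansions, is due to Grubb \cite{Grub01}.

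Spectral invariance of pseudodifferential operators goes back to Beals \cite{Beal}. For Boutet de Monvel's algebra without parameter we refer to Schrohe \cite{Schr99}, and for classical operators with parameter and infinite regularity to Lopes and Schrohe \cite{LoSc}.

In this paper we define, for each real $\nu\ge0$, a class $\calB^\nu$ of full matrices \eqref{eq:block} in which all entries, including $P$, have regularity $\nu$. Its singular Green part contains Seiler's class. It is defined by estimates of Grubb's form, but with operator norms in place of Hilbert--Schmidt norms. We show that $\calB^\nu$ is closed under composition and adjoints. Our main result, Theorem \ref{thm:main}, is that for $A\in\calB^\nu$
\[
 A^{-1}\in\calB^\nu\quad\Longleftrightarrow\quad
 A(\mu)\text{ is bijective on $L^2$ for all $\mu$, and }\sup_\mu\|A(\mu)^{-1}\|<\infty .
\]
There is no other hypothesis, and the range $\nu\ge0$ is optimal (Theorem \ref{thm:negative}). The case of greatest interest is $\nu=0$, since $\calB^0$ contains the parameter-independent Green operators of order and type zero together with all those of infinite regularity.

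The proof needs no parametrix on the boundary. We invert $P$ in the interior, and the remaining part of $A^{-1}$ is enclosed between two operators that absorb it. Enclosing an inverse in this way is a familiar device, used in particular in \cite{Se18}. The rest of the input consists of Beals' theorem and the Leibniz rule for commutators.

We also derive symbolic criteria for uniform invertibility. For $\nu>0$ they are necessary and sufficient; in Grubb's classes the sufficiency of parameter-ellipticity is her result. For $\nu=0$ the principal symbol does not decide invertibility. Our symbolic criterion in that case, unlike the main theorem, needs a compactness assumption. We work throughout in $L^2$ on the half-space, and we do not discuss trace expansions.

Section \ref{sec:opval} collects what we need about operator-valued symbols, and Section \ref{sec:interior} treats the interior symbols. The algebra $\calB^\nu$ is constructed in Section \ref{sec:green}, and the main theorem is proved in Section \ref{sec:inv}. Section \ref{sec:ell} contains the symbolic criteria and extends Seiler's theorem to $\nu=0$ within his own classical symbol class. Section \ref{sec:order} deals with operators of positive order.

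\textbf{Important notation:} We assume $n\ge2$ and write $x=(x',t)$, $\xi=(\xi',\tau)$. The parameter runs through $I=[\mu_0,\infty)$ with $\mu_0\ge0$. With $\spk{y}=(1+|y|^2)^{1/2}$ we put
\[
 \lambda=\spk{\xi',\mu},\qquad \rho=\spk{\xi'}/\lambda .
\]
We write $f\preceq g$ if $f\le Cg$ with $C$ independent of all variables, including $\mu$. A family $A(\mu)$ of bounded operators is \emph{uniformly invertible} if every $A(\mu)$ is bijective and $\|A(\mu)^{-1}\|\preceq1$. Unless stated otherwise, $\nu\ge0$ is a fixed real number.

\section{Operator-valued symbols and their calculus}\label{sec:opval}

\subsection{Weights and symbols}

Let $E,F$ be Hilbert spaces. By a weight we mean a product $m$ of real powers of $\spk{\xi'}$ and $\lambda$.

\begin{definition}
$S(m)$ is the space of smooth $\scrL(E,F)$-valued functions $a(x',\xi';\mu)$ satisfying, for all orders of derivatives,
\[
 \|D^\beta_{x'}D^\alpha_{\xi'}D^j_\mu a\|\preceq m\,\spk{\xi'}^{-|\alpha|}\lambda^{-j}.
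\]
$\Psi(m)$ is the space of the associated families $\op(a)=a(x',D';\mu)$. The larger space $S_0(m)$ is defined by $\|D^\beta_{x'}D^\alpha_{\xi'}a\|\preceq m$, with no condition on $\mu$-derivatives.
\end{definition}

The spaces $S(m)$ are the weakly parameter-dependent classes of \cite{Se18} for unitary group actions. The following facts are standard, see \cite{Kuma} and \cite[Sections 2.3 and 8.1]{Se18}. They hold equally with $\rz^{n-1}$ replaced by $\rz^n$.
\begin{itemize}
\item[(S1)] The Leibniz product $\#$, which corresponds to composition, is continuous $S(m)\times S(m')\to S(mm')$, and likewise for $S_0$. It obeys the product rule for $\partial_{\xi'}$ and $\partial_\mu$. Formal adjoints preserve $\Psi(m)$.
\item[(S2)] The usual asymptotic expansions of products and adjoints hold, each term gaining a factor $\spk{\xi'}^{-1}$. If $\nabla_{\xi'}a\in S(m)$ and $b\in S(m')$, then $a\#b-ab\in S(mm')$.
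\item[(S3)] If $a\in S_0(m)$, the $L^2$-operator norm of $\op(a)(\mu)$ is $\preceq\sup_{\xi'}m$.
\end{itemize}

Regularity will be measured by the weights
\[
 w_N=\spk{\xi'}^{-N}\rho^{\min(N,\nu)},\qquad N\in\nz_0,
\]
which are equivalent to $\lambda^{-N}(1+\rho^{\nu-N})$. Since $\rho\le1$ and $\nu\ge0$,
\begin{equation}\label{eq:w}
\begin{gathered}
 w_0=1,\qquad w_Nw_{N'}\le w_{N+N'},\qquad \lambda^{-N}\le w_N,\\
 w_{N+1}\le\spk{\xi'}^{-1}w_N,\qquad w_1\le\spk{\mu}^{-\min(1,\nu)} .
\end{gathered}
\end{equation}

\subsection{Commutators and inversion}

We use Beals' theorem in the following form.

\begin{theorem}\label{thm:beals}
If $a\in S_0(1)$ and $\op(a):L^2(\rz^{n-1},E)\to L^2(\rz^{n-1},F)$ is uniformly invertible, then $\op(a)^{-1}=\op(b)$ with $b\in S_0(1)$.
\end{theorem}

For a single operator and $E=F$ this is \cite[Corollary 9.4]{Se18}, the operator-valued version of \cite{Beal}. For $E\ne F$ use $A^{-1}=(A^*A)^{-1}A^*$. Uniformity in $\mu$ follows by applying the result to the orthogonal sum $\bigoplus_k a(\mu_k)$ for an arbitrary sequence $(\mu_k)$.

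From now on $E$ and $F$ are of the form $L^2(\rz_+,\cz^L)\oplus\cz^M$. Thus $L^2(\rz^{n-1},E)$ is one of the spaces in \eqref{eq:block}. The dimensions of domain and target may differ and are suppressed in the notation. The operators $t$ and $D_t$ are understood to vanish on $\cz^M$. For $\gamma\in\nz_0^n$ let $\ad^\gamma A$ be the iterated commutator formed from $A\mapsto[x_j,A]$, where $x_n=t$. For $\alpha\in\nz_0^{n-1}$ we write $\ad^\alpha=\ad^{(\alpha,0)}$, so that $\ad^\alpha\op(a)=\op((i\partial_{\xi'})^\alpha a)$.

\begin{definition}
$\calC^\nu$ consists of the families $A$ with $\ad^\gamma A\in\Psi(w_{|\gamma|})$ for all $\gamma\in\nz_0^n$.
\end{definition}

\begin{proposition}\label{prop:C}
$\calC^\nu$ is closed under composition and adjoints. If $A\in\calC^\nu$ is uniformly invertible, then $A^{-1}\in\calC^\nu$.
\end{proposition}
\begin{proof}
The first statement follows from the product rule, (S1) and \eqref{eq:w}. Let $A=\op(a)$ and $B=A^{-1}=\op(b)$, where $b\in S_0(1)$ by Theorem \ref{thm:beals}. The identity
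\[
 b(\mu)-b(\mu')=b(\mu)\#\big(a(\mu')-a(\mu)\big)\#b(\mu')
\]
shows that $b$ is smooth in $\mu$. By (S3), $e^{iyx}A(\mu)e^{-iyx}$ is smooth in $(y,\mu)$ in the operator norm, and hence so is its inverse. Differentiating at $y=0$, we find that $\partial_\mu^j\ad^\gamma B$ is a linear combination of products
\[
 B\,(\partial_\mu^{j_1}\ad^{\gamma_1}A)\,B\cdots B\,(\partial_\mu^{j_l}\ad^{\gamma_l}A)\,B,
 \qquad \textstyle\sum j_i=j,\quad\sum\gamma_i=\gamma .
\]
By (S1) and \eqref{eq:w} its symbol lies in $S_0(w_{|\gamma|}\lambda^{-j})$. Replacing $\gamma$ by $\gamma+(\alpha,0)$ and using $w_{|\gamma|+|\alpha|}\le w_{|\gamma|}\spk{\xi'}^{-|\alpha|}$ gives $\ad^\gamma B\in\Psi(w_{|\gamma|})$.
\end{proof}

\section{Interior symbols of finite regularity}\label{sec:interior}

Let $W_N$ be defined like $w_N$, with $\xi$ in place of $\xi'$. The $W_N$ satisfy the analogue of \eqref{eq:w}, and $W_N\le w_N$. Put
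\[
 \Gamma=\{(\xi,\mu)\mid|\tau|\ge\lambda\},\qquad \zeta=(\xi',\mu,1)/\tau .
\]
On $\Gamma$ we have $|\zeta|=\lambda/|\tau|\le1$, and $\spk{\xi}$ and $\spk{\xi,\mu}$ are both equivalent to $|\tau|$.

\begin{definition}\label{def:P}
A matrix-valued symbol $p(x,\xi;\mu)$ on $\rz^n$ has the \emph{transmission property} if for all $i,J\in\nz_0$ there is a polynomial $s$ in $\zeta$, with coefficients in $\scrC^\infty_b(\rz^{n-1}_{x'})$, such that
\begin{equation}\label{eq:trans}
 \big|D^\beta_{x'}D^\delta_{\xi,\mu}\big(\partial_t^ip|_{t=0}-s\big)\big|
 \preceq\lambda^{-|\delta|}|\zeta|^J\quad\text{on }\Gamma
\end{equation}
for all $\beta,\delta$. We denote by $\calP^\nu_N$ the space of such symbols with $\partial^\gamma_\xi p\in S(W_{N+|\gamma|})$ for all $\gamma$. We set $\calP^\nu=\calP^\nu_0$ and $\calR^\nu=\bigcap_N\calP^\nu_N$.
\end{definition}

The estimates defining $\calP^\nu$ are Grubb's estimates for order $0$ and regularity $\nu$, and \eqref{eq:trans} is the usual two-sided transmission condition at $t=0$. The space $\calR^\nu$ consists of the symbols with
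\[
 |D^\beta_xD^\gamma_\xi D^j_\mu r|\preceq\spk{\xi}^{-N}\spk{\mu}^{-\nu-j}\quad\text{for all }N,\beta,\gamma,j .
\]
We write $P=\op(p)$, $Q=\op(q)$, $R=\op(r)$ for the operators on $\rz^n$.

\begin{lemma}\label{lem:P}
Let $p\in\calP^\nu_N$ and $q\in\calP^\nu_{N'}$. Then $pq$ and $p\#q$ belong to $\calP^\nu_{N+N'}$, their difference belongs to $\calP^\nu_{N+N'+1}$, and the symbol of $P^*$ belongs to $\calP^\nu_N$. Any sequence $q_k\in\calP^\nu_k$ has an asymptotic sum $q$, that is, $q-\sum_{k<N}q_k\in\calP^\nu_N$ for all $N$.
\end{lemma}
\begin{proof}
The estimates for products and adjoints follow from (S1), (S2), the product rule and $W_NW_{N'}\le W_{N+N'}$. For $k\ge\nu$ the estimates defining $\calP^\nu_k$ are those of $S(W_k)$. Hence the usual summation with excision functions $\chi(\eps_k\xi)$ applies to these terms.

A monomial in $\zeta$ of degree $l$ satisfies $|D^\delta_{\xi,\mu}\zeta^\sigma|\preceq\lambda^{-|\delta|}|\zeta|^l$ on $\Gamma$, and its $\xi$-derivatives are again polynomials in $\zeta$. So the transmission property is preserved by pointwise products, pointwise adjoints and derivatives in $(x,\xi)$. A symbol in $S(\spk{\xi}^{-J})$ satisfies \eqref{eq:trans} with $s=0$. The property therefore passes to asymptotic sums and, by (S2), to Leibniz products and formal adjoints.
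\end{proof}

To view interior operators as operator-valued symbols, let $T(m)$, for a weight $m(\xi',\mu)$, be the space of all $q(x,\xi;\mu)$ with
\[
 |D^\beta_xD^\alpha_{\xi'}D^k_\tau D^j_\mu q|\preceq m\,\spk{\xi'}^{-|\alpha|}\spk{\xi}^{-k}\lambda^{-j}.
\]
It is invariant under $\partial_t$, $\partial_\tau$ and $\tau\partial_\tau$. Let $\ext_\pm$ be extension by zero from $\rz_\pm$, let $\res_\pm$ be restriction to $\rz_\pm$, and put $P_+=\res_+P\ext_+\oplus0$. The $L^2$-boundedness of pseudodifferential operators in the variable $t$ gives
\begin{equation}\label{eq:T}
 q\in T(m)\quad\Longrightarrow\quad\op(q)_+\in\Psi(m).
\end{equation}
If $p\in\calP^\nu_N$, then $\partial^\gamma_\xi p\in T(w_{N+|\gamma|})$. In particular $P_+\in\calC^\nu$ for $p\in\calP^\nu$.

\begin{lemma}\label{lem:dec}
Let $p\in\calP^\nu$, $f=\partial^\gamma_\xi p$, $m=w_{|\gamma|}$ and $f_i=\partial_t^if|_{t=0}$.
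\begin{itemize}
\item[a)] For each $J$ we have $f=\sum_{i<J}\phi_i(t)f_i+\wt f$, where $\phi_i\in\scrC^\infty_c(\rz)$ and $\partial_t^k\wt f\in t^lT(m)$ whenever $k+l\le J$.
\item[b)] For each $l$ we have $\tau^lf_i=\sum_{k=1}^lc_k\tau^k+q$, where $c_k(x',\xi';\mu)\in S(m\lambda^{l-k})$ and $q\in T(m\lambda^l)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part a) is Taylor's formula, with $\phi_i=t^i/i!$ near $t=0$.

For b) take $s$ from \eqref{eq:trans} with $J\ge l$ and write $\partial^\gamma_\xi s=\sum_k s_k\tau^{-k}$. Here $s_k$ is a polynomial in $(\xi',\mu)$ of degree at most $k-|\gamma|$, so $s_k\in S(m\lambda^k)$ by \eqref{eq:w}. Letting $\tau\to\infty$ shows that $s_0,\dots,s_{l-1}$ do not depend on $J$. Put $c_k=s_{l-k}$ and let the asserted identity define $q$.

For $|\tau|\le\lambda$ we have $\spk{\xi}\preceq\lambda$. There $\tau^lf_i$ and each $c_k\tau^k$ satisfy the estimates of $T(m\lambda^l)$ separately. On $\Gamma$,
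\[
 q=\tau^l(f_i-\partial^\gamma_\xi s)+\sum_{k\ge l}s_k\tau^{l-k}.
\]
The sum satisfies the required estimates because $\lambda\le|\tau|$. For the first term, an estimate involving $k'$ derivatives in $\tau$ follows from \eqref{eq:trans} with $J=l+k'$.
\end{proof}

\section{The algebra of Green operators}\label{sec:green}

\subsection{Singular Green operators}

Let $\calX$ be the set of the operators
\[
 X=(tD_t)^it^k\quad(i,k\in\nz_0)\qquad\text{and}\qquad X=D_t^\ell\quad(\ell\in\nz_0).
\]
In the first case put $k(X)=k$ and $\ell(X)=0$. In the second put $k(X)=0$ and $\ell(X)=\ell$. On $\cz^M$ every $X\ne1$ acts as zero. A function $u$ on $\rz_+$ belongs to $\scrS(\rz_+)=\scrS(\rz)|_{\rz_+}$ if and only if $Xu\in L^2(\rz_+)$ for all $X\in\calX$. An expression $XGY^*$ is understood in the sense of distributions on the open half-space, with $Y^*$ the formal adjoint.

\begin{definition}\label{def:G}
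$\calG^\nu$ consists of all $G\in\Psi(1)$ such that
\begin{equation}\label{eq:G}
 X(\ad^\alpha G)Y^*\in\Psi\big(w_{|\alpha|+k(X)+k(Y)}\,\lambda^{\ell(X)+\ell(Y)}\big)
\end{equation}
for all $X,Y\in\calX$ and $\alpha\in\nz_0^{n-1}$. The Green operators of regularity $\nu$ are the elements of
\[
 \calB^\nu=\{P_++G\mid p\in\calP^\nu,\ G\in\calG^\nu\}.
\]
\end{definition}

An element of $\calG^\nu$ is a block matrix comprising a singular Green, a Poisson, a trace and a boundary operator. The class $\calG^\nu$ is closed under adjoints and contains $0\oplus1$. Expanding the commutators with $t$ shows $\calG^\nu\subset\calC^\nu$. Hence $1\in\calB^\nu\subset\calC^\nu$.

\begin{remark}\label{rem:compare}\rm
a) Let $(\kappa_\sigma u)(t)=\sigma^{1/2}u(\sigma t)$, extended by the identity on $\cz^M$. Then $X\kappa_\sigma=\sigma^{\ell(X)-k(X)}\kappa_\sigma X$. The seminorms $\|Xu\|_{L^2}$, for the two kinds of $X$, generate the same topologies as the scales $\calK^{s,0}(\rz_+)^\delta$ and $H^s(\rz_+)$, respectively. By duality, the four symbol estimates in \cite[Definition 5.2]{Se18}, for order $d$ and regularity $\nu'$, therefore say exactly that
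\begin{equation}\label{eq:weak}
 XgY^*\in S\big(\rho^{\nu'}\lambda^{d}\,\spk{\xi'}^{-k(X)-k(Y)}\lambda^{\ell(X)+\ell(Y)}\big)\qquad\forall\;X,Y\in\calX .
\end{equation}
Seiler's class $\calB^{0,\nu;0}_G$ consists of sums of two classical symbols. One satisfies \eqref{eq:weak} with $d=0$ and $\nu'=\nu$. The other has infinite regularity and satisfies \eqref{eq:G} with $\lambda^{-N}$ in place of $w_N$. Thus $\op(\calB^{0,\nu;0}_G)\subset\calG^\nu$, and $\calB^{0,0;0}_G$ consists precisely of the classical symbols of $\calG^0$.

b) Let $\calG^\nu_{\HS}\subset\calG^\nu$ be defined by using Hilbert--Schmidt norms in the symbol estimates in \eqref{eq:G}. These are $L^2$-norms of symbol-kernels, which is the form in which Grubb states her estimates; compare \cite[Section 4]{Se18}.

c) Operators of order and type zero in Boutet de Monvel's algebra without parameter, with symbol estimates uniform in $x$, belong to $\calB^0$. This follows from $\spk{\xi'}\le\lambda$.
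\end{remark}

\subsection{Truncated operators}

\begin{lemma}\label{lem:comm}
Let $p\in\calP^\nu$, $X\in\calX$ and $\alpha\in\nz_0^{n-1}$. On $\scrS(\rz^n_+)$, the operator $X\ad^\alpha P_+$ is a finite sum of terms $CX'$ with
\[
 X'\in\calX,\qquad C\in\Psi\big(w_N\lambda^{\ell(X)-\ell(X')}\big),\qquad N+k(X')\ge|\alpha|+k(X).
\]
\end{lemma}
\begin{proof}
Put $f=\partial^\alpha_{\xi'}p$ and $m=w_{|\alpha|}$. The operators $t$ and $tD_t$ commute with $\ext_+$ and $\res_+$. On $\rz^n$,
\begin{equation}\label{eq:comm}
\begin{aligned}
 t\,\op(q)&=\op(q)\,t+\op(i\partial_\tau q),\\
 tD_t\,\op(q)&=\op(q)\,tD_t+\op(D_tq)\,t+\op(i\tau\partial_\tau q+i\partial_\tau D_tq).
\end{aligned}
\end{equation}

Let $X=(tD_t)^it^k$. By the first identity, $t^k\op(f)$ is a combination of the operators $\op(\partial_\tau^lf)\,t^{k-l}$, where $\partial_\tau^lf\in T(w_{|\alpha|+l})$. The second identity moves $(tD_t)^i$ to the right. It preserves the classes $T(\cdot)$ and can only raise the power of $t$. Now apply \eqref{eq:T}.

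Let $X=D_t^\ell$, and use Lemma \ref{lem:dec} with $J=\ell$. The operator $D_t^\ell\phi_i\op(f_i)$ is a sum of terms $\phi(t)\op(\tau^lf_i)$ with $l\le\ell$ and $\phi\in\scrC^\infty_c(\rz)$. By part b) and $\res_+D_t^k\ext_+=D_t^k$, their truncations equal
\[
 \sum_k\phi\,\op(c_k)D_t^k+\op(\phi q)_+ ,
\]
which has the required form. Finally, $D_t^\ell\op(\wt f)$ is a sum of terms $t^l\op(h)D_t^l$ with $h\in T(m)$. By \eqref{eq:comm} each of these is a combination of operators $\op(\partial_\tau^kh)\,t^{l-k}D_t^l$. Here $t^{l-k}D_t^l=D_t^k\pi(tD_t)$ for a polynomial $\pi$. So we obtain terms $\op(\tau^k\partial_\tau^kh)\,\pi(tD_t)$, and $\tau^k\partial_\tau^kh\in T(m)\subset T(m\lambda^\ell)$.
\end{proof}

Let $(\iota u)(t)=u(-t)$ and $G^+(P)=\res_+P\ext_-\iota\oplus0$.

\begin{lemma}\label{lem:hankel}
If $p\in\calP^\nu$, then $G^+(P)\in\calG^\nu$.
\end{lemma}
\begin{proof}
For $t,s>0$ put $z=t+s$ and
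\[
 \calK[f](t,s)=\frac1{2\pi}\int e^{iz\tau}f(x',t,\xi',\tau;\mu)\,d\tau
\]
(an oscillatory integral). The symbol of $G^+(P)$ is the integral operator on $\rz_+$ with kernel $\calK[p]$. If $q\in T(m)$, then $q/m$ is uniformly a symbol of order zero in the variable $\tau/\spk{\xi'}$. The standard kernel estimate therefore gives
\begin{equation}\label{eq:kernel0}
 |\calK[\tau^lq]|\preceq m\,z^{-1-l}\spk{z}^{-N}\qquad\forall\;l,N\in\nz_0 .
\end{equation}
We claim that for $f=\partial^\alpha_{\xi'}p$ and all $N,k,l$,
\begin{equation}\label{eq:kernel}
 |\partial_t^k\partial_s^l\calK[f]|\preceq w_{N+|\alpha|}\,z^{-1-N}\min(\lambda,z^{-1})^{k+l}.
\end{equation}
If $z\ge1/\lambda$, write $\calK[f]=z^{-N}\calK[(i\partial_\tau)^Nf]$ and apply \eqref{eq:kernel0}, noting that $\partial_\tau^Nf\in T(w_{N+|\alpha|})$.

Now let $z\le1/\lambda$. Put $m=w_{|\alpha|}$ and use Lemma \ref{lem:dec} with $J=k+l$. The terms $\phi_if_i$ contribute bounded multiples of $\calK[\tau^{l'}f_i]$ with $l'\le k+l$. Polynomials in $\tau$ do not contribute when $z>0$, so these are $\preceq m\lambda^{l'}z^{-1}$ by part b) and \eqref{eq:kernel0}. The term $\wt f$ contributes expressions $t^{l'}\calK[\tau^{l'}h]$ with $h\in T(m)$, which are $\preceq mz^{-1}$ because $t\le z$. Hence the left side of \eqref{eq:kernel} is $\preceq m\lambda^{k+l}z^{-1}$. Since
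\[
 m\le m\lambda^{-N}z^{-N}\le w_{N+|\alpha|}z^{-N},
\]
the claim follows. The same argument applies after taking $D^\beta_{x'}D^j_\mu$, with an extra factor $\lambda^{-j}$.

Take $N=k(X)+k(Y)$ and use $t,s\le z$. By \eqref{eq:kernel}, the kernel of the symbol of $X(\ad^\alpha G^+(P))Y^*$ is $\preceq w_{N+|\alpha|}\lambda^{\ell(X)+\ell(Y)}(t+s)^{-1}$, with corresponding bounds for its derivatives. By Hilbert's inequality the kernel $(t+s)^{-1}$ defines a bounded operator on $L^2(\rz_+)$. This proves \eqref{eq:G}.
\end{proof}

\subsection{Composition and adjoint}

\begin{theorem}\label{thm:algebra}
$\calB^\nu$ is closed under composition and adjoints, and $\calG^\nu$ is a two-sided ideal in it. Moreover,
\begin{equation}\label{eq:GCG}
 \calG^\nu\,\calC^\nu\,\calG^\nu\subset\calG^\nu,\qquad
 \calG^\nu_{\HS}\,\calC^\nu\,\calG^\nu_{\HS}\subset\calG^\nu_{\HS}.
\end{equation}
\end{theorem}
\begin{proof}
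The operator $X\ad^\alpha(G_1CG_2)Y^*$ is a combination of products
\[
 (X\ad^{\alpha_1}G_1)(\ad^{\alpha_2}C)\big((\ad^{\alpha_3}G_2)Y^*\big),\qquad \alpha_1+\alpha_2+\alpha_3=\alpha .
\]
So \eqref{eq:GCG} follows from (S1) and \eqref{eq:w}. For the second inclusion we also use that the Hilbert--Schmidt operators form an ideal. Taking $C=1$ gives $\calG^\nu\calG^\nu\subset\calG^\nu$.

Next, $X\ad^\alpha(P_+G)Y^*$ is a combination of operators $(X\ad^{\alpha_1}P_+)(\ad^{\alpha_2}G)Y^*$. The factor $(\ad^{\alpha_2}G)Y^*$ maps test functions to rapidly decreasing functions, so Lemma \ref{lem:comm} applies. It yields terms $C\,X'(\ad^{\alpha_2}G)Y^*$ in
\[
 \Psi\big(w_N\,w_{|\alpha_2|+k(X')+k(Y)}\,\lambda^{\ell(X)+\ell(Y)}\big),\qquad N+k(X')\ge|\alpha_1|+k(X).
\]
By \eqref{eq:w}, $P_+G\in\calG^\nu$. Since $(P_+)^*=(P^*)_+$, the class $\calB^\nu$ is closed under adjoints, and $GP_+\in\calG^\nu$ as well. Finally,
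\begin{equation}\label{eq:leftover}
 (PQ)_+-P_+Q_+=G^+(P)\,G^+(Q^*)^*
\end{equation}
belongs to $\calG^\nu$ by Lemmas \ref{lem:P} and \ref{lem:hankel}.
\end{proof}

Logarithmic losses in the Hilbert--Schmidt estimates of $G^+(P)$ are known from Grubb's calculus. The next example shows why operator norms are needed at $\nu=0$.

\begin{example}\rm
Let $p=\tau\spk{\xi}^{-1}\phi(\tau/\lambda)$ with $\phi\in\scrC^\infty_c((-1,1))$ and $\phi(0)=1$. Then $p\in\calP^0$. At $\xi'=0$, the symbol of $G^+(P)$ and its adjoint converge strongly, as $\mu\to\infty$, to $h=\res_+\op(\tau/\spk{\tau})\ext_-\iota$ and $h^*$. As $\sigma\to\infty$, $\kappa_\sigma$ tends weakly to $0$, whereas $\kappa_\sigma^{-1}h\kappa_\sigma$ tends strongly to $\res_+\op(\mathrm{sgn}\,\tau)\ext_-\iota\ne0$. So $h$ and $hh^*$ are not compact. By Fatou's lemma, the term \eqref{eq:leftover} with $Q=P^*$ does not belong to $\calG^0_{\HS}$.
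\end{example}

\section{Spectral invariance}\label{sec:inv}

\subsection{The interior parametrix}

Call $p\in\calP^\nu$ \emph{elliptic} if, for some $K$, the inverse $p^{-1}$ exists and is bounded on the set where $t\ge0$, $|\xi|\ge K$ and $\mu\in I$.

\begin{lemma}\label{lem:elliptic}
If $A=P_++G\in\calB^\nu$ is uniformly invertible, then $p$ is elliptic.
\end{lemma}
\begin{proof}
Choose $c>0$ with $\|Au\|\ge c\|u\|$ for all $u$ and $\mu$. Let $\phi\in\scrC^\infty_c(\{|x|<\eps\})$ with $\|\phi\|_{L^2}=1$. For $y_n\ge2\eps$ and a unit vector $v\in\cz^L$ put $u(x)=e^{ix\xi}\phi(x-y)v$.

As a function of $(x,\eta)$, the difference $p(x,\xi+\eta;\mu)-p(x,\xi;\mu)$ is $O(\spk{\xi}^{-1}\spk{\eta}^2)$ together with all its derivatives. Hence
\[
 \|Pu\|\le|p(y,\xi;\mu)v|+C\eps+C_\eps\spk{\xi}^{-1},
\]
with $C$ independent of $\eps$. By \eqref{eq:G} and $w_1\le\spk{\xi'}^{-1}$, the operators $Gt$ and $GtD_{x_j}$, $1\le j\le n$, are uniformly bounded. Since
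\[
 \xi_ju=tD_{x_j}(u/t)-te^{ix\xi}D_{x_j}\big(\phi(x-y)v/t\big),
\]
we get $\|Gu\|\le C_\eps|\xi|^{-1}$. Thus $c\le|p(y,\xi;\mu)v|+C\eps+C_\eps|\xi|^{-1}$. As $\partial_tp$ is bounded, this holds for all $y_n\ge0$ after enlarging $C$. Choosing first $\eps$ and then $K$ gives $|pv|\ge c/2$ for $t\ge0$, $|\xi|\ge K$. The same argument applies to $A^*$, whose interior symbol is $p^*+O(\spk{\xi}^{-1})$.
\end{proof}

\begin{lemma}\label{lem:parametrix}
If $p\in\calP^\nu$ is elliptic, there are $q,q'\in\calP^\nu$ and $r,r'\in\calR^\nu$ with
\[
 (PQ)_+=(1-R)_+,\qquad (Q'P)_+=(1-R')_+ .
\]
\end{lemma}
\begin{proof}
For small $\eps>0$, $p^{-1}$ exists and is bounded for $t\ge-\eps$, $|\xi|\ge K$. If $\nu>0$, then $|\nabla_\xi p|\preceq\spk{\mu}^{-\min(1,\nu)}$, so the same is true for $|\xi|\le K$ and large $\mu$. We can therefore choose an excision function $\chi$ such that $p^{-1}$ is bounded on its support for $t\ge-\eps$. We take $\chi$ to be a function of $\xi$ if $\nu=0$, and of $(\xi,\mu)$ if $\nu>0$. In both cases $1-\chi\in\calR^\nu$. Let $\psi(t)$ be smooth, supported in $t>-\eps$ and equal to $1$ for $t\ge-\eps/2$. Put $q_0=\psi\chi p^{-1}$.

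The chain rule and $W_NW_{N'}\le W_{N+N'}$ show that $q_0$ satisfies the estimates of $\calP^\nu$. Bounded parts of $\Gamma$ are irrelevant for \eqref{eq:trans}, and the $t$-derivatives of $p^{-1}$ are sums of products of $p^{-1}$ and derivatives of $p$. So it suffices to check \eqref{eq:trans} for $p^{-1}$ with $i=0$. Let $s$ be the polynomial for $p$, with $i=0$ and $J\ge1$. Its constant term is $\lim_{\tau\to\infty}p|_{t=0}$ and has a bounded inverse. Hence there is a polynomial $s'$ such that $1-ss'$ vanishes to order $J$ at $\zeta=0$. At $t=0$,
\[
 p^{-1}-s'=p^{-1}\big(1-ss'-(p-s)s'\big),
\]
which gives \eqref{eq:trans}. Thus $q_0\in\calP^\nu$.

By Lemma \ref{lem:P}, $p\#q_0=\psi-h$ with $h\in\calP^\nu_1$. Let $b\sim\sum_{k\ge0}h^{\#k}$ and $q=q_0\#b$. Then $p\#q=1-r-(1-\psi)b$ with $r\in\calR^\nu$, and the last term vanishes for $t\ge0$. For $q'$, apply this construction to $P^*$ and take adjoints.
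\end{proof}

\subsection{The inverse}

Let $\calN^\nu=\{R_++G\mid r\in\calR^\nu,\ G\in\calG^\nu\}\subset\calB^\nu$.

\begin{lemma}\label{lem:sandwich}
$\calN^\nu\,\calC^\nu\,\calN^\nu\subset\calN^\nu$.
\end{lemma}
\begin{proof}
Let $C\in\calC^\nu$. In view of \eqref{eq:GCG}, and after taking adjoints, it remains to consider $R_+CG$ and $R'_+CR_+$.

By \eqref{eq:comm}, and because $\calR^\nu$ is invariant under multiplication by $\tau$, each $X\ad^{\alpha_1}R_+$ is a sum of terms $\op(r_1)_+t^k$ with $r_1\in\calR^\nu$. By \eqref{eq:T}, $\op(r_1)_+\in\Psi(w_N)$ for every $N$. Moreover,
\[
 t^k(\ad^{\alpha_2}C)(\ad^{\alpha_3}G)Y^*
 =\sum_l\tbinom kl\,(\ad^{(\alpha_2,l)}C)\;t^{k-l}(\ad^{\alpha_3}G)Y^*\in\Psi(\lambda^{\ell(Y)}).
\]
So $X\ad^\alpha(R_+CG)Y^*\in\Psi(w_N\lambda^{\ell(Y)})$ for every $N$, and $R_+CG\in\calG^\nu$.

Next, $R'_+CR_+=U_+$ with $U=R'\ext_+C_{11}\res_+R$, where $C_{11}$ is the upper left block of $C$. By (S3), $\|\partial_\mu^j\ad^\gamma C\|\preceq\spk{\mu}^{-j}$. The product rule then shows that
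\[
 \spk{\mu}^{\nu+j}D_x^\beta\,(\partial_\mu^j\ad^\gamma U)\,D_x^{\beta'}
\]
is uniformly bounded on $L^2(\rz^n)$ for all indices, since the derivatives are absorbed by $R'$ and $R$. By Sobolev's embedding theorem $U$ has a smooth kernel $k(x,y;\mu)$, and all functions $\spk{\mu}^{\nu+j}(x-y)^\gamma\partial_x^\beta\partial_y^{\beta'}\partial_\mu^jk$ are bounded. This means that the symbol of $U$ belongs to $\calR^\nu$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\nu\ge0$ and $A\in\calB^\nu$. Then $A$ has an inverse in $\calB^\nu$ if and only if it is uniformly invertible between the spaces in \eqref{eq:block}. If in addition $A=1+G$ with $G\in\calG^\nu$, or with $G\in\calG^\nu_{\HS}$, then $A^{-1}-1$ belongs to the same class as $G$.
\end{theorem}
\begin{proof}
Elements of $\calB^\nu$ are uniformly bounded by (S3), so the condition is necessary. Conversely, let $A=P_++G$ be uniformly invertible. Then $A^{-1}\in\calC^\nu$ by Proposition \ref{prop:C}. By Lemma \ref{lem:elliptic} we may take $Q,Q'$ as in Lemma \ref{lem:parametrix}. Define $Z=1-AQ_+$ and $Z'=1-Q'_+A$. By \eqref{eq:leftover},
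\begin{equation}\label{eq:Z}
\begin{aligned}
 Z&=(0\oplus1)+R_++G^+(P)G^+(Q^*)^*-GQ_+,\\
 Z'&=(0\oplus1)+R'_++G^+(Q')G^+(P^*)^*-Q'_+G .
\end{aligned}
\end{equation}
Both belong to $\calN^\nu$ by Theorem \ref{thm:algebra} and Lemma \ref{lem:hankel}. From $A^{-1}=Q_++A^{-1}Z$ and $A^{-1}=Q'_++Z'A^{-1}$ we obtain
\[
 A^{-1}=Q_++Q'_+Z+Z'A^{-1}Z .
\]
The right-hand side lies in $\calB^\nu$ by Theorem \ref{thm:algebra} and Lemma \ref{lem:sandwich}. The last statement follows from $A^{-1}=1-G+GA^{-1}G$ and \eqref{eq:GCG}.
\end{proof}

\begin{corollary}
If $A\in\calB^\nu$ satisfies $\|u\|\preceq\|Au\|$, then $A$ has a left inverse in $\calB^\nu$, and the orthogonal projection onto its range belongs to $\calB^\nu$.
\end{corollary}
\begin{proof}
These operators are $(A^*A)^{-1}A^*$ and $A(A^*A)^{-1}A^*$.
\end{proof}

\subsection{Negative regularity}

The range of $\nu$ in Theorem \ref{thm:main} cannot be enlarged, even if one allows an arbitrary finite loss of order and regularity.

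\begin{theorem}\label{thm:negative}
Let $\nu<0$ and $L+M\ge1$. There is a regularizing symbol $g\in\calB^{0,\nu;0}_G$ such that $1+\op(g)$ is uniformly invertible, but its inverse belongs to $\Psi(m)$ for no weight $m$.
\end{theorem}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto a nonzero element of $\scrS(\rz_+,\cz^L)\oplus\cz^M$. Let $\phi\in\scrC^\infty_c(\rz^{n-1})$ be real and equal to $1$ near $0$. Put
\[
 g=i\spk{\mu}^{-\nu}\xi_1\phi(\xi')\,\Pi .
\]
This symbol satisfies \eqref{eq:weak} with $d=-N$ and $\nu'=\nu-N$ for every $N$. Since $\op(g)$ is skew-adjoint, $1+\op(g)$ is uniformly invertible. Near $\xi'=0$ the inverse has the symbol $1-\Pi+(1+i\spk{\mu}^{-\nu}\xi_1)^{-1}\Pi$. For $k\ge1$ its $k$-th derivative in $\xi_1$ has norm $k!\spk{\mu}^{k|\nu|}$ at $\xi'=0$. For a symbol in $S(m)$, all these derivatives would be bounded by multiples of one fixed power of $\spk{\mu}$.
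\end{proof}

\section{Ellipticity and invertibility for large parameter}\label{sec:ell}

We say that a property holds \emph{for large $\mu$} if it holds on some interval $[\mu_1,\infty)$. By Theorem \ref{thm:main}, an element of $\calB^\nu$ that is uniformly invertible for large $\mu$ has its inverse in $\calB^\nu$ on such an interval. We now give symbolic criteria for this.

Write $A=P_++G=\op(a)$ with $a\in S(1)$. If $A$ is uniformly invertible and $A^{-1}=\op(b)$, then (S2) and Proposition \ref{prop:C} give
\begin{equation}\label{eq:ab}
 1-ab,\ 1-ba\in S(w_1).
\end{equation}
So $a^{-1}$ exists and is bounded wherever $w_1$ is sufficiently small.

\subsection{Freezing the coefficients}

Let $A_0=\op(p|_{t=0})_++G$. Its operator-valued symbol $a_0$ is the boundary symbol of $A$.

\begin{proposition}\label{prop:freeze}
Let $A=P_++G\in\calB^0$. Assume that $p\in\calP^{\nu'}$ for some $\nu'>0$, and that $\|tG\|+\|Gt\|\to0$ as $\mu\to\infty$. Then $A$ is uniformly invertible for large $\mu$ if and only if, for large $\mu$, $p$ is elliptic and $A_0$ is uniformly invertible.
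\end{proposition}
\begin{proof}
By Lemma \ref{lem:elliptic} we may assume that $p$ is elliptic; then so is $p|_{t=0}$. Let $\{A_1,A_2\}=\{A,A_0\}$, and suppose that $A_1$ is uniformly invertible for large $\mu$. Form $Q,Q',Z,Z'$ for $A_2$ as in \eqref{eq:Z}, using Lemma \ref{lem:parametrix} with regularity $\nu'$. Let $\omega=\omega_0(t/\delta)\oplus1$, where $\omega_0\in\scrC^\infty_c(\rz)$ equals $1$ near $0$. Then
\begin{align*}
 \big(A_1^{-1}\omega+(1-\omega)Q'_+\big)A_2
 &=1+A_1^{-1}[\omega,A_1]+A_1^{-1}\omega(A_2-A_1)-(1-\omega)Z',\\
 A_2\big(\omega A_1^{-1}+Q_+(1-\omega)\big)
 &=1+[A_1,\omega]A_1^{-1}+(A_2-A_1)\omega A_1^{-1}-Z(1-\omega).
\end{align*}
Since $p-p|_{t=0}\in t\,T(1)$, we have $\|\omega(A_2-A_1)\|\preceq\delta$.

Now fix $\delta$ and let $\mu\to\infty$. Fourier inversion for $\omega_0$ gives $\|[\omega,A_j]\|\preceq\delta^{-1}\|[t,A_j]\|$, which tends to $0$ by the assumptions and \eqref{eq:w}. For the same reason $R_+$, $R'_+$, $tG^+(Q')$, $tG^+(Q^*)$, $tQ'_+G$ and $GQ_+t$ tend to $0$ in norm. Hence so do $(1-\omega)Z'$ and $Z(1-\omega)$. For small $\delta$ and large $\mu$, both right-hand sides are therefore within $1/2$ of the identity.
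\end{proof}

\begin{theorem}
Let $\nu>0$ and $A\in\calB^\nu$. Then $A$ has an inverse in $\calB^\nu$ for large $\mu$ if and only if, for large $\mu$, $p$ is elliptic and $a_0(x',\xi';\mu)^{-1}$ exists and is bounded in all variables.
\end{theorem}
\begin{proof}
Here $\sup_{\xi'}w_1\to0$ as $\mu\to\infty$, so Proposition \ref{prop:freeze} applies. If $A_0$ is uniformly invertible, then \eqref{eq:ab} shows that $a_0^{-1}$ is bounded for large $\mu$. Conversely, if $b=a_0^{-1}$ is bounded, then $b\in S(1)$ and $\nabla_{\xi'}b\in S(w_1)$. By (S2) and (S3), $\op(b)A_0$ and $A_0\op(b)$ tend to $1$ in norm.
\end{proof}

\subsection{Limit symbols}

The next result follows the idea of the principal limit symbol from \cite{Se22}, \cite{Se24}, but uses no expansion and allows the limit to depend on the sequence. Put $a_\mu=\kappa_{\spk{\mu}}^{-1}a(\cdot,\cdot\,;\mu)\kappa_{\spk{\mu}}$. A \emph{limit symbol} of $A$ is a limit of $a_{\mu_k}$, for some sequence $\mu_k\to\infty$. Convergence is meant in norm, uniformly in $x'$ and locally uniformly in $\xi'$.

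\begin{theorem}
Let $A\in\calB^0$, and assume that every sequence $\mu_k\to\infty$ has a subsequence along which $a_{\mu_k}$ converges. Then $A$ has an inverse in $\calB^0$ for large $\mu$ if and only if both of the following hold:
\begin{itemize}
\item[i)] for some $K$, $a^{-1}$ exists and is bounded for $|\xi'|\ge K$, $\mu\ge K$;
\item[ii)] $\op(a_\infty)$ is invertible on $L^2$ for every limit symbol $a_\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
The $a_\mu$ are bounded in H\"ormander's class $S^0_{1,0}$. If $a_{\mu_k}\to a_\infty$, interpolation shows that $a_\infty\in S^0_{1,0}$ and that the convergence holds in $S^1_{1,0}$. In particular $A_k=\op(a_{\mu_k})$ converges strongly to $A_\infty=\op(a_\infty)$, and so do the adjoints. Uniform lower bounds pass to the limit, so ii) is necessary. Condition i) is necessary by \eqref{eq:ab}.

Assume i) and ii). It suffices to show that $A_k$ is uniformly invertible for large $k$ along any sequence as above. Let $B_k=\op(\chi(\xi')a_{\mu_k}^{-1})$ with a suitable excision function $\chi$. Then $B_kA_k=1-R_k$, where the symbols of $R_k$ are bounded in $S^{-1}_{1,0}$. We have
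\[
 (B_k+R_kA_\infty^{-1})A_k=1+R_kA_\infty^{-1}(A_k-A_\infty).
\]
The last term tends to $0$ in norm by Theorem \ref{thm:beals}, (S1) and (S3). Right inverses are obtained in the same way.
\end{proof}

Under the assumptions of Proposition \ref{prop:freeze}, one may apply this theorem to $A_0$ instead of $A$.

\subsection{Classical singular Green symbols}

We return to Seiler's class, with $I=[0,\infty)$ and equal dimensions in domain and target. The principal symbol of $g\in\calB^{0,\nu;0}_G$ is the norm limit
\[
 \sigma(g)(x',\xi';\mu)=\lim_{s\to\infty}\kappa_s^{-1}g(x',s\xi';s\mu)\kappa_s,\qquad\xi'\ne0 .
\]

\begin{theorem}\label{thm:classical}
For $\nu\ge0$ and $g\in\calB^{0,\nu;0}_G$ consider the following statements:
\begin{itemize}
\item[a)] there is an $h\in\calB^{0,\nu;0}_G$ such that $1+h$ is the inverse of $1+g$ with respect to $\#$ for large $\mu$;
\item[b)] $1+\op(g)$ is uniformly invertible for large $\mu$;
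\item[c)] $(1+\sigma(g))^{-1}$ exists and is bounded for $\xi'\ne0$.
\end{itemize}
Then $\mathrm{a)}\Leftrightarrow\mathrm{b)}\Rightarrow\mathrm{c)}$. If $\nu>0$, all three are equivalent. If $\nu=0$, then $\mathrm{c)}$ does not imply $\mathrm{b)}$.
\end{theorem}
\begin{proof}
Clearly a) implies b). Assume b). By \eqref{eq:ab}, $(1+g)^{-1}$ is bounded for large $|\xi'|$ and $\mu$. As $\kappa_s$ is unitary, c) follows for $\mu>0$, and for $\mu=0$ by continuity.

If $\nu>0$, then $\sigma(g)$ is continuous for $(\xi',\mu)\ne0$. So c) is the ellipticity condition of \cite[Theorem 6.4]{Se18}, and it implies a) by \cite[Theorem 6.7]{Se18}.

Let $\nu=0$ and assume b), hence c). The principal symbol $\sigma=\sigma(g)$ satisfies the homogeneous version of \eqref{eq:weak} with $d=\nu'=0$. By c) and the chain rule, so does
\[
 (1+\sigma)^{-1}-1=-\sigma+\sigma(1+\sigma)^{-1}\sigma .
\]
Multiply this by an excision function in $\xi'$ and apply the Neumann series construction in the calculus of \cite[Section 5]{Se18}. This gives $h_1\in\calB^{0,0;0}_G$ with $(1+g)\#(1+h_1)=1-r$. Here $r$ is regularizing, that is, it satisfies \eqref{eq:weak} with $d=\nu'=-N$ for all $N$.

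By Theorem \ref{thm:main}, $1+g$ has an inverse $1+h_2$ on some interval $[\mu_1,\infty)$, with $\op(h_2)\in\calG^0$. On that interval $h_2-h_1=r+h_2\#r$. This symbol is regularizing, because $X(h_2\#r)Y^*=(Xh_2)\#(rY^*)$. Let $\chi(\mu)$ vanish for $\mu\le\mu_1+1$ and equal $1$ for large $\mu$. Then $\chi\cdot(h_2-h_1)$ is regularizing on $[0,\infty)$, and $h=h_1+\chi\cdot(h_2-h_1)$ satisfies a).

Finally let $g=-\phi(\xi')\Pi$, with $\phi$ and $\Pi$ as in the proof of Theorem \ref{thm:negative}. Then $g\in\calB^{0,0;0}_G$ and $\sigma(g)=0$, but $1+\op(g)$ is injective for no $\mu$.
\end{proof}

\section{Operators of positive order}\label{sec:order}

For $d\in\nz$ put $\nabla^d_\mu u=(\mu^jD_x^\gamma u)_{j+|\gamma|\le d}$, and let $H^{d,\mu}$ be $H^d(\rz^n_+,\cz^L)$ with the norm $\|\nabla^d_\mu u\|_{L^2}$. We use Grubb's order reductions, see \cite[Section 2.5]{Grub} and \cite{GrKo}. Let $\psi\in\scrS(\rz)$ satisfy $\psi(0)=1$ and $|\psi'|\le1/2$, with inverse Fourier transform supported in $(-\infty,0]$. Then $\lambda_-=\lambda\psi(\tau/\lambda)-i\tau$ is a parameter-elliptic symbol of order $1$ and infinite regularity, and
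\[
 \Lambda=\res_+\op(\lambda_-^{-d})\ext_+:L^2(\rz^n_+,\cz^L)\lra H^{d,\mu}
\]
is an isomorphism, uniformly in $\mu$.

\begin{theorem}
Let $\nu\ge0$ and $A=\wt A\,(\nabla^d_\mu\oplus1)$ with $\wt A\in\calB^\nu$. Then
\[
 A:H^{d,\mu}\oplus L^2(\rz^{n-1},\cz^M)\lra L^2(\rz^n_+,\cz^{L'})\oplus L^2(\rz^{n-1},\cz^{M'})
\]
is uniformly invertible if and only if it has an inverse of the form $(\Lambda\oplus1)B$ with $B\in\calB^\nu$.
\end{theorem}
\begin{proof}
On $\Gamma$ we have $\lambda_-/\tau=-i+O(|\zeta|^J)$ for all $J$, with corresponding estimates for the derivatives. Hence $\mu^j\xi^\gamma\lambda_-^{-d}\in\calP^\nu$ for $j+|\gamma|\le d$. Thus $\nabla^d_\mu\Lambda\oplus1$ and $A(\Lambda\oplus1)$ belong to $\calB^\nu$. Apply Theorem \ref{thm:main} to the latter.
\end{proof}

\begin{example}\rm
Let $\gamma_ku=D_t^ku|_{t=0}$, and consider the boundary problem
\[
 u\mapsto\Big(\sum_{|\gamma|\le d}B_\gamma D_x^\gamma u-e^{i\theta}\mu^du,\ \
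 \Big(\spk{D',\mu}^{d-j-1/2}\sum_{k\le j}S_{jk}\gamma_ku\Big)_{0\le j<d}\Big).
\]
Here the $B_\gamma$ are parameter-independent operators $P_++G$ of order and type zero. The $S_{jk}$ are arbitrary matrices, of any number of rows, of parameter-independent operators with symbols in $S^{j-k}_{1,0}$. We have
\[
 \lambda^{1/2}v(0)=\int_0^\infty\lambda^{1/2}e^{-\lambda t}(\lambda v-\partial_tv)\,dt,
\]
and integration against $\lambda^{1/2}e^{-\lambda t}$ is a trace symbol of class $\calG^0$. Also $\spk{D',\mu}^{d-j-1/2}S_{jk}\spk{D',\mu}^{k-d+1/2}\in\Psi(1)$, and each $\lambda^l$, $l\in\nz_0$, is a combination of monomials in $(\xi',\mu)$ of degree at most $l$ with coefficients in $S(1)$. So the problem has the form required in the theorem, with $\nu=0$. Whenever it is uniquely solvable with the uniform a priori estimate in $H^{d,\mu}$, its solution operator belongs to $\Lambda\calB^0$. No normality of the boundary conditions is assumed.
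\end{example}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Beal} R.~Beals, Characterization of pseudodifferential operators and applications, \emph{Duke Math. J.} \textbf{44} (1977), 45--57; correction, ibid. \textbf{46} (1979), 215.

\bibitem{Bout} L.~Boutet de Monvel, Boundary problems for pseudo-differential operators, \emph{Acta Math.} \textbf{126} (1971), 11--51.

\bibitem{Grub95} G.~Grubb, Parameter-elliptic and parabolic pseudodifferential boundary problems in global $L_p$ Sobolev spaces, \emph{Math. Z.} \textbf{218} (1995), 43--90.

\bibitem{Grub} G.~Grubb, \emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed., Birkh\"auser, 1996.

\bibitem{Grub01} G.~Grubb, A weakly polyhomogeneous calculus for pseudodifferential boundary problems, \emph{J. Funct. Anal.} \textbf{184} (2001), 19--76.

\bibitem{GrKo} G.~Grubb, N.~J.~Kokholm, A global calculus of parameter-dependent pseudodifferential boundary problems in $L_p$ Sobolev spaces, \emph{Acta Math.} \textbf{171} (1993), 165--229.

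\bibitem{Kuma} H.~Kumano-go, \emph{Pseudo-Differential Operators}, MIT Press, 1981.

\bibitem{LoSc} P.~T.~P.~Lopes, E.~Schrohe, Spectral invariance of pseudodifferential boundary value problems on manifolds with conical singularities, arXiv:1709.06817.

\bibitem{Schr99} E.~Schrohe, Fr\'echet algebra techniques for boundary value problems on noncompact manifolds: Fredholm criteria and functional calculus via spectral invariance, \emph{Math. Nachr.} \textbf{199} (1999), 145--185.

\bibitem{Seel69} R.~Seeley, The resolvent of an elliptic boundary problem, \emph{Amer. J. Math.} \textbf{91} (1969), 889--920.

\bibitem{Se18} J.~Seiler, Singular Green operators of finite regularity in the edge algebra formalism, arXiv:1812.07661.

\bibitem{Se22} J.~Seiler, Parametric pseudodifferential operators with point-singularity in the covariable, \emph{Ann. Global Anal. Geom.} \textbf{61} (2022); arXiv:1812.07251.

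\bibitem{Se24} J.~Seiler, Calculus for parametric boundary problems with global projection conditions, arXiv:2410.12615.

\end{thebibliography}
\end{small}

\end{document}
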